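\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\N}{{\sf N}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
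\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Holes and Vertices of $F$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60; Secondary 16G20, 52B20}
\keywords{$F$-polynomial, Cluster Algebra, Newton Polytope, Saturation, Cluster-tilted Algebra}

\begin{abstract}
We disprove Fei's conjectures on the Newton polytopes of $F$-polynomials.
The $F$-polynomial of a cluster variable can miss a lattice point of its Newton polytope in rank 3, and can have coefficient 1 at an interior point in rank 4.
We then determine how far the saturation theorem for acyclic seeds extends.
For a connected acyclic quiver with at least three vertices, all cluster monomials are saturated with respect to all seeds if and only if the quiver is Dynkin or Euclidean.
For Dynkin quivers we also prove the conjectured descriptions of the vertices, in every seed.
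\end{abstract}
\maketitle

\section*{Introduction}
Once an initial seed is fixed, a cluster monomial is determined by its $\sf g$-vector and its $F$-polynomial \cite{FZ4}.
For the cluster algebra of a quiver, this polynomial has the form
$$F_M(\y)=\sum_\gamma \chi(\Gr_\gamma(M))\,\y^\gamma$$
for a representation $M$ of a Jacobian algebra \cite{DWZ2}.
Fei showed that the Newton polytope of $F_M$ is the convex hull $\N(M)$ of the dimension vectors of subrepresentations, and that $\Gr_\gamma(M)$ is a point at each vertex $\gamma$ \cite[Theorem 4.2]{Fe}.

Call a lattice point of the Newton polytope a \emph{hole} if its coefficient is zero, and call a polynomial \emph{saturated} if it has no holes.
Fei proved the following two statements when the initial quiver is acyclic, and conjectured them in general.

\begin{conjecture}[{\cite[Conjecture 5.3]{Fe}}]\label{c:sat}
Every cluster monomial has a saturated $F$-polynomial.
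\end{conjecture}
\begin{conjecture}[{\cite[Conjecture 4.15]{Fe}}]\label{c:ver}
The coefficients equal to $1$ in the $F$-polynomial of a cluster monomial are exactly those at the vertices of its Newton polytope.
\end{conjecture}

\noindent He also conjectured two versions of the second statement for representations.
For the cokernel $M$ of a general presentation over a finite-dimensional Jacobian algebra, $\Gr_\gamma(M)$ should be a point only at vertices \cite[Conjecture 4.5]{Fe}.
For $M$ both $\tau$-rigid and $\tau^{-1}$-rigid, $\Hom(L,M/L)=0$ should force $\dv L$ to be a vertex \cite[Conjecture 4.9]{Fe}.

Mattoo and Sherman-Bennett proved Conjecture \ref{c:sat} for cluster variables of types $A$ and $D$, with any initial seed \cite{MS}.
Unsaturated Laurent expansions of cluster variables appear in \cite{LLS,MS}, but both papers leave the question for $F$-polynomials open.
The preprint \cite{LP} of Li and Pan asserts Conjectures \ref{c:sat} and \ref{c:ver} in full generality.

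We show that all four conjectures are false. In particular, those two assertions of \cite{LP} cannot hold. The examples take four and seven mutations, and can be checked by hand.

\begin{theorem}[Theorem \ref{T:hole}]
Mutating the quiver $s\xrightarrow{2}1\xrightarrow{2}t\xrightarrow{4}s$ at $1,s,t,1$ gives a cluster variable with $F$-polynomial
$$(1+y_1)^3+2y_sy_1^2(1+y_1)+y_s^2y_1^3\bigl(1+2y_t(1+y_1)+y_t^2(1+y_1)^3\bigr).$$
It contains $1$ and $y_s^2y_t^2y_1^4$, but not $y_sy_ty_1^2$.
Moreover, in rank $3$ the support can be an arbitrarily small fraction of the lattice points of the Newton polytope.
\end{theorem}
\noindent The rank is minimal, and the initial seed is one mutation away from an acyclic one.

\begin{theorem}[Theorems \ref{T:one} and \ref{T:point}]
There is a cluster variable of rank $4$ whose $F$-polynomial has coefficient $1$ at an interior point of its Newton polytope.
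Conjectures 4.5 and 4.9 of \cite{Fe} fail for the same quiver.
\end{theorem}

These examples are mutation equivalent to acyclic quivers, so one may ask when Fei's saturation theorem survives a change of seed. Our main result is a complete answer.

\begin{theorem}[Theorems \ref{T:wild} and \ref{T:tame}]\label{T:main}
Let $Q$ be a connected acyclic quiver. The following are equivalent.
\begin{enumerate}
\item Every cluster monomial has a saturated $F$-polynomial with respect to every seed.
\item $Q$ is Dynkin, or Euclidean, or has two vertices.
\end{enumerate}
Moreover, {\rm(1)} fails for every connected mutation-infinite quiver with at least four vertices, acyclic or not.
\end{theorem}

In Dynkin type all four conjectures hold, and no rigidity is needed.

\begin{theorem}[Theorems \ref{T:tame} and \ref{T:dynkin}]
Let $M$ be any module over a cluster-tilted algebra of Dynkin type. Then $F_M$ is saturated, and for $L\subseteq M$ of dimension $\gamma$,
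$$\gamma\text{ is a vertex}\iff \chi(\Gr_\gamma(M))=1\iff \Hom(L,M/L)=0.$$
\end{theorem}

We comment on the methods.
A general representation of a wild Kronecker quiver can have holes \cite[Remark 5.4]{Fe}, as can a greedy element \cite{LLZ}. The negative results come from placing such a representation inside a rigid one.
For the positive results we extend a lattice point to a function on the cluster category, and realize this function as the dimension of a subfunctor.
The use of a maximal subfunctor is inspired by Zwara's work on degenerations \cite{Zw}.
For path algebras of Dynkin quivers, Theorem \ref{T:sub} also follows from a criterion of M\"ollenhoff and Reineke \cite{MR}.
To pass from subrepresentations to coefficients we adapt the decomposition of the diagonal in \cite{CEFR}.

Section \ref{S:pre} collects the facts we use. Section \ref{S:ex} contains the counterexamples. Sections \ref{S:wild} and \ref{S:tame} prove the two directions of Theorem \ref{T:main}. Section \ref{S:ver} treats the vertices in Dynkin type and lists the cases that remain open.

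\subsection*{Notation and Conventions}
We work over $\mb C$. Quivers of seeds have no loops or $2$-cycles, and $i\xrightarrow{a}j$ stands for $a$ arrows.
We write $\hom$ for $\dim\Hom$, and $mU$ for a direct sum of $m$ copies of $U$.
The \emph{sub-lattice} of $M$ is \emph{saturated} if every lattice point of $\N(M)$ is the dimension vector of a subrepresentation.

\section{$F$-polynomials of Cluster Monomials}\label{S:pre}
\subsection{Mutations}
Each seed carries vectors $c_j$ and polynomials $F_j$, which start as $c_j=e_j$ and $F_j=1$.
We use the sign convention of \cite{DWZ2}.
If $c_k\geq0$, the mutation at $k$ is given by \cite[Proposition 5.1]{FZ4}:
\begin{equation}\label{eq:mut}
F_k'F_k=\y^{c_k}\prod_{k\to j}F_j+\prod_{j\to k}F_j,\qquad c_k'=-c_k,\qquad c_j'=c_j+\#(j\to k)\,c_k\quad(j\ne k).
\end{equation}
Mutations inside a full subquiver produce the $F$-polynomials of that subquiver.
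Reversing all arrows replaces $F(\y)$ by a monomial times $F(\y^{-1})$ \cite[Proposition 5.3]{FZ4}, which does not affect saturation.

Fix a nondegenerate potential. The $F$-polynomial of a cluster monomial is $F_M$, where $M$ is obtained by mutating a negative representation from the last seed back to the initial one \cite[Theorem 5.1]{DWZ2}.
If the Jacobian algebra is finite-dimensional, then $M$ is $\tau$-rigid and $\tau^{-1}$-rigid \cite[Sections 7 and 10]{DWZ2}. Hence it is the cokernel of a general presentation \cite[Section 2]{Fe}.
We also recall that $F_{M\oplus N}=F_MF_N$ \cite[Proposition 3.2]{DWZ2}.

\subsection{Cluster Categories}\label{ss:cc}
Let $Q$ be mutation equivalent to an acyclic quiver $Q'$. Put $\mc D=D^b(\mb CQ')$ and $\Theta=\tau^{-1}[1]$.
The cluster category $\mc C=\mc D/\Theta$ is $2$-Calabi--Yau \cite{BMRRT}.
The initial seed corresponds to a cluster-tilting object $T=\bigoplus T_i$, with \emph{cluster-tilted algebra} $A=\End(T)$.
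Put $H=\Hom(T,-)$. We need four facts.
\begin{enumerate}
\item[(C1)] $H$ induces an equivalence $\mc C/[T[1]]\simeq\operatorname{mod}A$ \cite{BMR1}.
\item[(C2)] The $F$-polynomials of cluster monomials are the $F_{HX}$ with $X$ rigid \cite{CK,Pa,FK}. In particular, the indecomposable injective $I_i=H(T_i[2])$ gives a cluster variable.
\item[(C3)] $A$ is the Jacobian algebra of a rigid potential on $Q$ \cite{BIRS,DWZ1}. Here \emph{rigid} means that every cycle is cyclically equivalent to an element of the Jacobian ideal.
\item[(C4)] Each $V\in\mc C$ has a triangle $T^1\to T^0\to V\to T^1[1]$ with $T^0,T^1\in\add T$. Put $\ind V=[T^0]-[T^1]\in\mb Z^{Q_0}$. For a triangle $V'\to V\xrightarrow{g}V''\to V'[1]$, the vector $\ind V'-\ind V+\ind V''$ is a fixed linear function of $\dv\Coker Hg$ \cite[Proposition 2.2 and Section 3]{Pa}.
\end{enumerate}

\section{Counterexamples}\label{S:ex}
\subsection{A Family of Cluster Variables}
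Let $p,q\in\mb Z_{>0}^r$ and $\ell=\sum p_iq_i$. The quiver $Q(p,q)$ has vertices $s,t,1,\dots,r$ and arrows
$$s\xrightarrow{p_i}i\xrightarrow{q_i}t\quad(1\le i\le r),\qquad t\xrightarrow{\ell}s.$$
We list exponents in the order $s,t,1,\dots,r$. Put $w_i=1+y_i$, $\w^p=\prod w_i^{p_i}$ and $z=y_s\prod y_i^{p_i}$.

\begin{lemma}\label{L:family}
After the mutations at $1,\dots,r,s,t,1,\dots,r$, the $F$-polynomial at $i$ is
$$G_i=\sum_{j=0}^{p_i-1}\binom{p_i}{j}z^j\,\w^{(p_i-j)p-e_i}
+\frac{z^{p_i}}{y_i}\Bigl(1+\sum_{l=1}^{q_i}\binom{q_i}{l}y_t^l\,\w^{lq-e_i}\Bigr).$$
\end{lemma}
\begin{proof}
We apply \eqref{eq:mut}. The first $r$ mutations give the acyclic quiver $Q'$ with arrows $t\xrightarrow{q_i}i\xrightarrow{p_i}s$. At this point $F_i=w_i$, $c_i=-e_i$, $c_t=e_t$ and $\y^{c_s}=z$.
Mutating at the sink $s$ and the source $t$ gives
$$F_s=\w^p+z,\qquad F_t=1+y_t\w^q,\qquad \y^{c_i}=z^{p_i}/y_i,$$
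with arrows $s\xrightarrow{p_i}i\xrightarrow{q_i}t$.
The vertices $1,\dots,r$ are pairwise nonadjacent, so
$$w_iG_i=F_s^{p_i}+z^{p_i}y_i^{-1}F_t^{q_i}.$$
Expand both powers and use $1+y_i^{-1}=w_i/y_i$.
\end{proof}

\subsection{Holes}
\begin{theorem}\label{T:hole}
Let $r=1$ and $p=q=k\geq2$. Then $\gamma=(1,1,k)$ lies in the Newton polytope of $G_1$, but $\y^{j\gamma}$ does not occur in $G_1^j$ for any $1\le j<k$.
The support of $G_1$ is a fraction $O(1/k)$ of the lattice points of its Newton polytope.
\end{theorem}
\begin{proof}
By Lemma \ref{L:family}, the constant term of $G_1$ is $1$ and the coefficient of $\y^{k\gamma}$ is $k^2-1$. So $\gamma$ lies in the polytope.
Every term of $G_1$, and hence of $G_1^j$, that is divisible by $y_t$ is divisible by $y_s^k$. This excludes $\y^{j\gamma}$.

The support has $k^2(k+1)+1$ elements. The polytope contains a point over $(k,0)$, and segments of length $k^2-1$ over $(0,0)$ and $(k,k)$.
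So it contains a segment of length at least $(k^2-1)/2$ over each $(j,l)$ with $0\le l\le j\le k$ and $j-l\le k/2$.
The number of lattice points is therefore at least a constant times $k^4$.
\end{proof}
\noindent The case $k=2$ is the example in the introduction. The first assertion shows that no fixed dilation factor repairs Conjecture \ref{c:sat}.

\subsection{Vertices}
For the rest of this section let $p=(1,2)$ and $q=(1,3)$. Then
\begin{align*}
G_1&=w_2^2+y_sy_2^2(1+y_tw_2^3),\\
G_2&=w_1^2w_2^3+2y_sy_1y_2^2w_1w_2+y_s^2y_1^2y_2^3\bigl(1+3y_tw_1w_2^2+3y_t^2w_1^2w_2^5+y_t^3w_1^3w_2^8\bigr).
\end{align*}

\begin{theorem}\label{T:one}
Let $\Phi$ be the $F$-polynomial of the cluster variable obtained by mutating $Q(p,q)$ at $1,2,s,t,1,2,s$.
Then $\gamma=(1,1,3,2)$ is an interior point of the Newton polytope of $\Phi$, and its coefficient is $1$.
\end{theorem}
\begin{proof}
Before the last mutation we have $c_s=(4,0,3,6)$, and the arrows at $s$ are $1\to s$, $2\xrightarrow{2}s$ and $s\xrightarrow{7}t$. So \eqref{eq:mut} gives
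$$(w_1w_2^2+y_sy_1y_2^2)\,\Phi\equiv G_1G_2^2\pmod{y_s^4}.$$
Let $\Phi_{jl}$ be the coefficient of $y_s^jy_t^l$. Comparing coefficients, we get $\Phi_{0l}=0$ for $l\ge1$, $\Phi_{1l}=0$ for $l\geq2$, and
\begin{gather*}
\Phi_{00}=w_1^3w_2^6,\qquad \Phi_{11}=y_2^2w_1^3w_2^7,\qquad \Phi_{22}=6y_1^2y_2^3w_1^3w_2^8,\\
\Phi_{10}=y_2^2w_1^2w_2^4(w_1+3y_1),\qquad \Phi_{23}=2y_1^2y_2^3w_1^4w_2^{11}.
\end{gather*}
The coefficient of $y_1^3y_2^2$ in $\Phi_{11}$ is $1$.

The Newton polygons of $\Phi_{00}$ and $\Phi_{22}$ are $[0,3]\times[0,6]$ and $[2,5]\times[3,11]$.
Their average $[1,4]\times[\frac32,\frac{17}2]$ contains $(3,2)$ in its interior.
So the Newton polytope contains a neighborhood of $\gamma$ in the hyperplane $\gamma_s=\gamma_t$.
The terms of $\Phi_{10}$ and $\Phi_{23}$ lie on opposite sides of this hyperplane.
\end{proof}

Give $Q(p,q)$ the potential obtained by mutating $(Q',0)$ at $1$ and $2$. Its Jacobian algebra is finite-dimensional \cite[Corollary 6.6]{DWZ1}.
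Let $M=M_1\oplus M_2$ be the representation of the cluster monomial with $F$-polynomial $G_1G_2$.

\begin{theorem}\label{T:point}
The representation $M$ has exactly one subrepresentation $L$ of dimension $\gamma=(1,1,2,2)$, and $\Hom(L,M/L)=0$. However, $\gamma$ is not a vertex of $\N(M)$.
\end{theorem}
\begin{proof}
The coefficients of $1$, $y_sy_t$ and $y_s^2y_t^2$ in $G_1G_2$ are
$$w_1^2w_2^5,\qquad y_2^2w_1^2w_2^6,\qquad 3y_1^2y_2^3w_1^2w_2^7.$$
So $\gamma$ is the midpoint of the points $(0,0,2,1)$ and $(2,2,2,3)$ of the support.

Over $Q'$, the $i$-th summand is the reflection of the simple $S_i$ at $s$ and $t$.
It has spaces $\mb C^{q_i},\mb C,\mb C^{p_i}$ at $t,i,s$, and its maps are the coordinate projections and inclusions.
Mutation at $1$ and $2$ keeps the spaces at $s$ and $t$, and the new arrows $t\to s$ act as composites.
Let $R_i$ be the restriction of $M_i$ to $\{s,t\}$.
The $p_iq_i$ arrows that come from the vertex $i$ act on $R_i$ as the matrix units $\mb C^{q_i}\to\mb C^{p_i}$, and the other arrows act by zero.
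Hence $\Hom(R_1,R_2)=0$, and $R_1$ is the only subrepresentation of $R_1\oplus R_2$ of dimension $(1,1)$.

A subrepresentation $L$ extending $R_1$ is a choice of subspaces $U_i\subseteq L(i)\subseteq U_i'$ for $i=1,2$.
Here $U_i$ is spanned by the images of $R_1(s)$, and $U_i'$ consists of the vectors sent into $R_1(t)$ by all arrows $i\to t$.
Therefore
$$\prod_i y_i^{\dim U_i}w_i^{\dim U_i'-\dim U_i}=y_2^2w_1^2w_2^6,$$
and $\dim U_1'=\dim U_2=2$. So $\dv L=\gamma$ if and only if $L(1)=U_1'$ and $L(2)=U_2$.

A morphism $L\to M/L$ vanishes at $s$ and $t$, since $\Hom(R_1,R_2)=0$.
It vanishes at $2$ because $L(2)$ is generated by $L(s)$.
It vanishes at $1$ because the arrow $1\to t$ acts injectively on $M/L$.
\end{proof}
\noindent This disproves \cite[Conjectures 4.5 and 4.9]{Fe}.

\section{Saturation: The Wild Case}\label{S:wild}
We say that a quiver \emph{has a hole} if some cluster variable has an unsaturated $F$-polynomial with respect to some seed in its mutation class.

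\begin{lemma}\label{L:triangle}
Suppose that $3\xrightarrow{b}2\xrightarrow{a}1\xrightarrow{c}3$ is mutation equivalent to an acyclic quiver, with $a,b\geq1$ and $a+b-1\le c\le ab-a$.
Then $(1,1,1)$ is a hole of $F_{I_1}$.
\end{lemma}
\begin{proof}
Let $W$ be the potential in (C3), and let $W_3\in\mb C^a\otimes\mb C^b\otimes\mb C^c$ be its cubic part.
By rigidity, every $3$-cycle is cyclically equivalent to a combination of the $\alpha'\partial_\alpha W_3$ with $\alpha'$ parallel to $\alpha$.
These span the tangent space to the orbit of $W_3$ under $\mathrm{GL}_a\times\mathrm{GL}_b\times\mathrm{GL}_c$, so the orbit is dense.
View $W_3$ as $c$ bilinear forms on $\mb C^a\times\mb C^b$.
They are linearly independent since $c\le ab$. They have no common zero on $\mb P^{a-1}\times\mb P^{b-1}$ since $c>a+b-2$.

Killing the arrows $1\to3$ in $A$ leaves the quiver $3\to2\to1$ with these $c$ forms as relations.
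The injective of this algebra at $1$ is a submodule of $I_1$ of dimension $(1,a,c')$, where $c'=ab-c\geq a$.
It has submodules of dimensions $(1,0,0)$ and $(1,a,0)$. Hence $\N(I_1)$ contains
$$(1,1,1)=\bigl(1-\tfrac1a\bigr)(1,0,0)+\bigl(\tfrac1a-\tfrac1{c'}\bigr)(1,a,0)+\tfrac1{c'}(1,a,c').$$

A submodule of dimension $(1,1,1)$ would have socle $S_1$. So the arrows $1\to3$ would act by zero, and the other two sets of arrows by nonzero vectors of $\mb C^a$ and $\mb C^b$. This would be a common zero of the forms.
\end{proof}

Call a connected acyclic quiver with three vertices and a multiple arrow a \emph{wild triple}.

\begin{lemma}\label{L:triple}
Every wild triple has a hole.
\end{lemma}
\begin{proof}
Write it as $1\xrightarrow{p}2\xrightarrow{q}3$, $1\xrightarrow{r}3$.
Mutation at the source permutes $p,q,r$ cyclically, so we may assume $r\le p,q$. Then $p,q\geq1$.
Mutation at $2$ gives an oriented triangle with multiplicities $p,q,pq+r$.
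If $\{p,q\}=\{1,m\}$, then $m\geq2$, and one more mutation gives the multiplicities $m,\ m+r,\ m(m+r)-1$.

In either case we reach an oriented triangle with multiplicities $2\le a\le c'<b$.
Mutate once more to replace $c'$ by $c=ab-c'$. Then
$$ab-a\geq c\geq ab-b+1=a+b-1+(a-2)(b-1)\geq a+b-1.$$
After reversing all arrows if necessary, Lemma \ref{L:triangle} and (C2) apply.
\end{proof}

\begin{theorem}\label{T:wild}
Every connected mutation-infinite quiver with at least four vertices has a hole. So does every connected wild acyclic quiver with at least three vertices.
\end{theorem}
\begin{proof}
For the first statement it suffices to find a wild triple as a full subquiver in the mutation class.
Some quiver in the class has an arrow of multiplicity at least $3$. Choose a connected full subquiver $\Delta$ on three vertices that contains this arrow.
If $\Delta$ is mutation equivalent to an acyclic quiver, then that quiver is a wild triple, because the classes of $A_3$ and $\tilde A_2$ have multiplicities at most $2$.

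Otherwise $\Delta$ is an oriented triangle. All its multiplicities are at least $2$, since a triangle with multiplicities $1\le b\le c$ becomes acyclic after one mutation.
Take a fourth vertex $v$ adjacent to some $i\in\Delta$, say with $v\to i$. Let $j\to i$ be the side of $\Delta$ ending at $i$.
Then $i$ is a sink of $\{v,j,i\}$, so this is a wild triple. The case $i\to v$ is dual.

A connected wild acyclic quiver with three vertices is a wild triple. With more vertices it is mutation-infinite \cite{BR}.
\end{proof}

\begin{remark}\label{R:torus}
Holes also occur in finite mutation type. Consider a torus with one boundary component and two marked points, triangulated with quiver
$$1\xrightarrow{2}2,\qquad 2\to3\to1,\qquad 2\to4\to1,\qquad 3\to4\to5\to3.$$
The flip of the arc $5$ in the opposite boundary-parallel position, that is, the boundary-parallel loop at the marked point not on the arc $5$, crosses the fan $5,3,1,2,3,4,1,2,4,5$.
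By \cite{MSW}, its $F$-polynomial is the sum over the initial segments of this word or of its reverse.
It contains $y_5$ and $y_5(y_1y_2y_3y_4)^2$, but not $y_5y_1y_2y_3y_4$.
\end{remark}

\section{Saturation: The Tame Case}\label{S:tame}
From now on $Q'$ is Dynkin or Euclidean, and we use the notation of Section \ref{ss:cc}.

\subsection{The Sub-lattice}
\begin{theorem}\label{T:sub}
Every $A$-module has a saturated sub-lattice.
\end{theorem}

Let $M=HX$, and let $\gamma$ be a lattice point of $\N(M)$. Define an integer-valued function on $\mc C$, additive on direct sums, by
$$h(U)=\hom_A\bigl(H(U[1]),M\bigr)-\ind(U[1])\cdot\gamma.$$
Note that $h(T_i)=\gamma_i$.
For $V\in\mc C$ and $L\subseteq M$, the presentation $HT^1\to HT^0\to HV\to0$ gives
$$\ind V\cdot\dv L\le\hom_A(HV,L)\le\hom_A(HV,M).$$
By convexity, $h\geq0$.

\begin{lemma}\label{L:ineq}
For large $m$, the object $Y=X\oplus mT[1]$ satisfies
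\begin{equation}\label{eq:ineq}
h(U)-h(W)+h(U')\le\dim\Ker\bigl(\Hom(U,Y)\to\Hom(W,Y)\bigr)
\end{equation}
for all triangles $U'\to W\to U\to U'[1]$.
\end{lemma}
\begin{proof}
Let $V'\to V\xrightarrow{g}V''$ be the shift of the triangle by $[1]$, and put $K=\Coker Hg$.
Let $n_Z$ be the dimension of the cokernel of $\Hom(V,Z)\to\Hom(V',Z)$. The right side of \eqref{eq:ineq} is $n_Y=n_X+m\,n_{T[1]}$.
By the Calabi--Yau property,
$$n_{T[1]}=\dim\Ker\bigl(H(V'[1])\to H(V[1])\bigr)=\dim K.$$

The map $\Hom_A(HV,M)\to\Hom_A(HV',M)$ has kernel $\Hom_A(\operatorname{Im}Hg,M)$. Since $H$ is full, its cokernel has dimension at most $n_X$. Hence
$$\hom_A(HV'',M)-\hom_A(HV,M)+\hom_A(HV',M)\le n_X+\hom_A(K,M).$$
Both $\hom_A(K,M)$ and, by (C4), the contribution of the indices to \eqref{eq:ineq} are at most a constant times $\dim K$. The constant does not depend on the triangle.
\end{proof}

Fix such a $Y$, and consider the contravariant functor $\mc I=\Hom(-,Y)$.

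\begin{lemma}\label{L:small}
Let $\mc S\subseteq\mc I$ be a subfunctor with $d:=h-\dim\mc S\geq0$.
Let $\mc G\subseteq\mc I/\mc S$ be a nonzero subfunctor that vanishes on every indecomposable on which $d$ vanishes.
Then $\mc G$ has a nonzero subfunctor $\mc G'$ with $\dim\mc G'\le d$.
\end{lemma}
\noindent In Dynkin type $\mc G$ has finite length, and any simple subfunctor will do. The Euclidean case is proved in Section \ref{ss:euclid}.

\begin{proof}[Proof of Theorem \ref{T:sub}]
By Zorn's lemma there is a maximal subfunctor $\mc S\subseteq\mc I$ with $\dim\mc S\le h$. Put $d=h-\dim\mc S$, and suppose that $d(U)>0$ for some $U$.

Let $\mc N$ be the set of indecomposables on which $d$ vanishes. Let $\mc G\subseteq\mc I/\mc S$ consist of the elements killed by all morphisms from objects of $\mc N$. This subfunctor vanishes on $\mc N$.
Since $\mc I(U)$ is finite-dimensional, $\mc G(U)$ is the kernel of $(\mc I/\mc S)(g)$ for a single $g:W\to U$ with $W\in\add\mc N$.
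Complete $g$ to a triangle $U'\to W\to U\to U'[1]$.
An element of $\mc S(W)$ that maps to zero in $\mc S(U')$ lifts to $\mc I(U)$. So by \eqref{eq:ineq},
\begin{align*}
\dim\{x\in\mc I(U)\mid xg\in\mc S(W)\}&\geq\dim\Ker\mc I(g)+\dim\mc S(W)-\dim\mc S(U')\\
&\geq\dim\Ker\mc I(g)+h(W)-h(U')\ \geq\ h(U).
\end{align*}
As $h(U)>\dim\mc S(U)$, we get $\mc G(U)\neq0$. Now Lemma \ref{L:small} contradicts the maximality of $\mc S$.

Thus $\dim\mc S=h$. Since $\Hom(T,T[1])=0$, the space $\mc S(T)$ is a submodule of $\mc I(T)=M$. Its dimension vector is $(h(T_i))_i=\gamma$.
\end{proof}

\subsection{The Euclidean Case of Lemma \ref{L:small}}\label{ss:euclid}
Here $\mc D\simeq D^b(\operatorname{coh}\mb X)$ for a domestic weighted projective line $\mb X$. We use the following standard facts \cite{GL,BKL}.

The objects of $\mc C$ are the sheaves, $U[1]\cong\tau U$, and
$$\Hom(U,V)=\Hom_{\mb X}(U,V)\oplus\Ext^1_{\mb X}(U,\tau^{-1}V).$$
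We call the two summands morphisms of degree $0$ and $1$. Those of degree $1$ form an ideal with square zero.
Indecomposable torsion sheaves are uniserial.
Indecomposable bundles are stable, and only finitely many have slope in a given bounded interval. They form an Auslander--Reiten component $\mb ZQ'$ whose slices are bases of $K_0(\mb X)$.
Every bundle has a filtration by line bundles.

Write $\ip{-,-}$ for the Euler form, $\eta$ for the class of the simple sheaf at an ordinary point, and $E(n)$ for the twist by $n$ times such a point.
Then $\ip{E,\eta}=\rk E=-\ip{\eta,E}$. Up to these twists there are finitely many indecomposable bundles.
We write $E\ll0$ for an indecomposable bundle of sufficiently small slope. For a fixed sheaf $Z$ and $E\ll0$ we have $\Ext^1_{\mb X}(E,Z)=0=\Hom_{\mb X}(Z,E)$.

\begin{lemma}\label{L:far}
\begin{enumerate}
\item For each subfunctor $\mc R\subseteq\Hom(-,Z)$ there is a subsheaf $Z_{\mc R}\subseteq Z$ such that $\mc R(E)=\Hom_{\mb X}(E,Z_{\mc R})$ for $E\ll0$.
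\item There is a linear form $\kappa$ on $K_0(\mb X)$ with $d(E)=\kappa(E)$ for $E\ll0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a slope below which $\Hom(E,Z)=\Hom_{\mb X}(E,Z)$. Let $Z_{\mc R}$ be the sum of the images of all elements of $\mc R(E)$ for such $E$.
As $Z$ is noetherian, $Z_{\mc R}$ is the image of one sheaf morphism $x\in\mc R(E_0)$, where $E_0$ is a finite sum of such bundles.
For $E\ll0$ we have $\Ext^1_{\mb X}(E,\Ker x)=0$, so every map $E\to Z_{\mc R}$ factors through $x$.

(2) By (1), $\dim\mc S(E)=\ip{E,Y_{\mc S}}$.
Let $\mc R\subseteq\Hom(-,X)$ consist of the morphisms factoring through $\add T[1]$. By (C1) and (1), $\hom_A(H(E[1]),M)=\ip{\tau E,X/X_{\mc R}}$.
Finally, $HE=\Ext^1_{\mb X}(T,\tau^{-1}E)$ for $E\ll0$, which is right exact in $E$.
By (C4), the index is then additive on almost split sequences of bundles $\ll0$. So on these bundles it agrees with the linear map defined by its values on a slice.
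\end{proof}

\begin{proof}[Proof of Lemma \ref{L:small}]
We may replace $\mc G$ by any nonzero subfunctor.
If $x\epsilon\neq0$ for some element $x$ of $\mc G$ and some $\epsilon$ of degree $1$, pass to the subfunctor generated by $x\epsilon$.
So we may assume that morphisms of degree $1$ act by zero on $\mc G$.

Suppose first that $\mc G$ vanishes on all bundles. Take a nonzero $x\in\mc G(W)$ with $W$ a torsion sheaf of minimal length. Then $W$ is uniserial, and $x$ is killed by its maximal subsheaf $W'$.
The subfunctor $\mc G'$ generated by $x$ is a quotient of
$$\Hom_{\mb X}(-,W)/\Hom_{\mb X}(-,W')\subseteq\Hom_{\mb X}(-,W/W').$$
So it has dimension at most $1$ on every indecomposable torsion sheaf. As it vanishes on bundles and wherever $d$ does, we have $\dim\mc G'\le d$.

Otherwise we may assume that $\mc G$ is generated by one element at an indecomposable bundle. Then $\mc G$ is supported on bundles of slope bounded above.
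Let $\tilde{\mc G}\subseteq\mc I$ be its preimage, and put $Y_0=Y_{\mc S}\subseteq Y_1=Y_{\tilde{\mc G}}$. Then $\mc G(E)=\Hom_{\mb X}(E,Y_1/Y_0)$ for $E\ll0$.
If $Y_0=Y_1$, then $\mc G$ has finite length and we take a simple subfunctor.
If $Y_0\ne Y_1$, it suffices to find a nonzero subsheaf $Z\subseteq Y_1/Y_0$ with
\begin{equation}\label{eq:line}
\ip{\mc L,Z}\le\kappa(\mc L)\qquad\text{for all line bundles }\mc L\ll0.
\end{equation}
Indeed, there are finitely many indecomposable bundles up to twist, so each $E\ll0$ is filtered by line bundles $\ll0$. Hence $\hom_{\mb X}(E,Z)\le d(E)$ for $E\ll0$.
We then let $\mc G'$ be $\Hom_{\mb X}(-,Z)$ on the indecomposable bundles below a sufficiently small slope, and zero on all other indecomposables. This is a subfunctor by stability.

If $Y_1/Y_0$ has a simple subsheaf $Z$, then $\ip{\mc L,Z}\in\{0,1\}$. The value $1$ gives $\mc G(\mc L)\neq0$ and so $d(\mc L)\geq1$. This proves \eqref{eq:line}.

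It remains to treat the case where $Y_1/Y_0$ is a nonzero bundle.
Take the simple sheaf $S$ at an ordinary point with $\Hom_{\mb X}(S,Y)=\Hom_{\mb X}(S,Y/Y_1)=0$. For a line bundle $\mc L\ll0$ consider the triangle
$$S[-1]\xrightarrow{\epsilon}\mc L(-1)\to\mc L\to S.$$
The map $\mc I(\mc L)\to\mc I(\mc L(-1))$ is injective, so \eqref{eq:ineq} gives $h(S[-1])\le h(\mc L(-1))-h(\mc L)$.

Since $\mc G$ vanishes on torsion sheaves, $\epsilon$ maps $\tilde{\mc G}(\mc L(-1))=\Hom_{\mb X}(\mc L(-1),Y_1)$ into $\mc S(S[-1])$.
An element of the kernel extends to a map $\mc L\to Y$, which lands in $Y_1$ by the choice of $S$.
So the image has dimension $\ip{\mc L(-1),Y_1}-\ip{\mc L,Y_1}=\rk Y_1$. Hence $h(\mc L(-1))-h(\mc L)\geq\rk Y_1$, and
$$-\kappa(\eta)=d(\mc L(-1))-d(\mc L)\geq\rk Y_1-\rk Y_0\geq1.$$

Choose a line bundle $Z_0\subseteq Y_1/Y_0$, and put $Z=Z_0(-n)\subseteq Z_0$.
By the last inequality, $\kappa(\mc L)-\ip{\mc L,Z}$ does not decrease when $\mc L$ is replaced by $\mc L(-1)$. It increases by $1$ when $n$ does.
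There are finitely many line bundles up to twist, so \eqref{eq:line} holds for large $n$.
\end{proof}

\subsection{Euler Characteristics}
An indecomposable module is \emph{directing} if it lies on no cycle of nonzero non-isomorphisms between indecomposables. The next argument is given in \cite{CEFR} for rigid representations of acyclic quivers.

\begin{lemma}\label{L:dir}
Let $M$ be a faithful directing module over a finite-dimensional algebra $C$, and suppose $G=\Gr_\gamma(M)\neq\emptyset$.
Then $\chi(G)\geq1$. If equality holds, then $G$ is a point $L$ with $\Hom(L,M/L)=0$.
\end{lemma}
\begin{proof}
The algebra $C$ has global dimension at most $2$ \cite[2.4]{Ri}.
For $L,L'\in G$ and $i>0$ we have $\Ext^i(L,M/L')=0$. Otherwise there would be a path of nonzero non-isomorphisms from a summand of $M/L'$ to a summand of $L$, and hence a cycle through $M$.
So $e=\hom(L,M/L')$ is constant. The tangent space at $L$ is $\Hom(L,M/L)$ and the obstructions lie in $\Ext^1(L,M/L)$, so $G$ is smooth of pure dimension $e$.

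A finite projective bimodule resolution of $C$ gives a bounded complex of vector bundles on $G\times G$ which computes $\Ext^*(L,M/L')$. Its terms are sums of external tensor products.
By the vanishing above, its only cohomology is a vector bundle $\mc E$ of rank $e$ with fibers $\Hom(L,M/L')$.
The composite $L\to M\to M/L'$ is a section of $\mc E$ whose zero scheme is the diagonal.
So the class of the diagonal is $c_e(\mc E)$, which lies in $H^{\rm even}(G,\mb Q)\otimes H^{\rm even}(G,\mb Q)$.
This class acts as the identity on $H^*(G,\mb Q)$, so the odd cohomology vanishes.
Thus $\chi(G)\geq1$, with strict inequality if $e>0$.
\end{proof}

\begin{lemma}\label{L:linebundle}
In Euclidean type, some $T_i$ is a line bundle.
\end{lemma}
\begin{proof}
We use Ovsienko's method of inflations. The object $T$ is a tilting sheaf \cite{BKL}.
The classes $\alpha_i$ of the simple $\End_{\mb X}(T)$-modules form a basis of $K_0(\mb X)$, and $\eta=\sum\rk(T_i)\alpha_i$.
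The symmetrized Euler form is positive semidefinite with radical $\mb Z\eta$, and $(\alpha_i,\alpha_i)=2$.
For $i\ne j$ we have $(\alpha_i,\alpha_j)\le1$, since $\alpha_i-\alpha_j\notin\mb Z\eta$.

If $(\alpha_i,\alpha_j)=1$ for some $i,j$ in the support of $\eta$, replace $\alpha_i$ by $\alpha_i-\alpha_j$.
This gives another basis of vectors of norm $2$. One positive coordinate of $\eta$ increases and the others are unchanged.
The process stops, because there are finitely many vectors of norm $2$ modulo $\eta$, and the residues of the basis determine the coordinates of $\eta$.
At the end, the support of $\eta$ is a Euclidean diagram with null root $\eta$. So some coordinate is $1$, and it was $1$ at the start.
\end{proof}

\begin{proposition}\label{P:pos}
Let $M=HX$, where $X$ is arbitrary in Dynkin type and rigid in Euclidean type. If $\Gr_\gamma(M)\neq\emptyset$, then $\chi(\Gr_\gamma(M))>0$.
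\end{proposition}
\begin{proof}
A submodule of a direct sum has the same dimension vector as a direct sum of submodules of the summands. Since $F$ is multiplicative, we may assume that $X$ is indecomposable and $M\neq0$.

Suppose first that the type is Dynkin or that $X$ is a bundle. Then $X$ lies on no cycle in $\mc D$.
The algebra $A$ and the module $M=\bigoplus_j\Hom_{\mc D}(\Theta^{-j}T,X)$ are graded.
Graded $A$-modules are modules over the cluster-tilting subcategory $\tilde T=\add\{\Theta^jT\}_j$ of $\mc D$, and their category is $\mc D/[\tilde T[1]]$ \cite{KZ}.
So $M$ is directing among graded modules.
Let $C\subseteq\End_{\mb C}(M)$ be generated by $A$ and the projections onto the homogeneous components. Then $M$ is a faithful directing $C$-module.
The grading defines a $\mb C^*$-action on $\Gr_\gamma(M)$. Its fixed locus is nonempty, has the same Euler characteristic, and is a disjoint union of Grassmannians of the $C$-module $M$.
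Lemma \ref{L:dir} applies. This settles the Dynkin case, including disconnected diagrams.

Now let $X$ be a rigid torsion sheaf, and let $T_i$ be a line bundle. The length of $X$ is less than the rank of its tube, so $\dim M(i)\le1$.
If $\gamma_i=0$, then $\Gr_\gamma(M)$ is a Grassmannian of the largest submodule of $M$ vanishing at $i$.
If $\gamma_i=1$, it is a Grassmannian of the quotient of $M$ by the submodule generated by $M(i)$.
Both are modules over $A/Ae_iA$, which is cluster-tilted \cite{BMR2}.
Only finitely many indecomposables $U$ satisfy $\Hom(T_i,U)=0$: they are bundles of bounded slope or torsion sheaves shorter than the rank of their tube.
So $A/Ae_iA$ is representation-finite, hence of Dynkin type \cite{BMR1}, and the previous case applies.
\end{proof}

\begin{theorem}\label{T:tame}
If $Q$ is mutation equivalent to a Dynkin or Euclidean quiver, then every cluster monomial has a saturated $F$-polynomial.
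In Dynkin type, $F_M$ is saturated for every $A$-module $M$.
\end{theorem}
\begin{proof}
Combine (C2), Theorem \ref{T:sub} and Proposition \ref{P:pos}.
\end{proof}

With two vertices every seed is acyclic, so saturation holds by \cite[Theorem 5.2]{Fe}. Together with Theorems \ref{T:wild} and \ref{T:tame}, this proves Theorem \ref{T:main}.

\section{Vertices in Dynkin Type}\label{S:ver}
\begin{theorem}\label{T:dynkin}
Let $M$ be a module over a cluster-tilted algebra of Dynkin type, and let $L\subseteq M$ have dimension $\gamma$. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is a vertex of $\N(M)$.
\item $\Gr_\gamma(M)$ is a point.
\item $\chi(\Gr_\gamma(M))=1$.
\item $\Hom(L,M/L)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 4.2 and Proposition 4.7]{Fe}, (1) implies (2), (3) and (4). Clearly (2) implies (3).

Assume (4). Since $A$ is representation-finite, the torsion class generated by $L$ is $\operatorname{Fac}U={}^\perp\tau U\cap P^\perp$ for a support $\tau$-tilting pair $(U,P)$ \cite{AIR}. By (4), $M/L\in U^\perp$.
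The function
$$\theta(Z)=\hom(U,Z)-\hom(Z,\tau U)-\hom(P,Z)$$
is linear in $\dv Z$ \cite{AIR}. It is positive on the nonzero modules of $\operatorname{Fac}U$, and negative on those of $U^\perp$.
For $L'\subseteq M$ we have
$$\theta(L')=\theta(L)-\theta\bigl(L/(L\cap L')\bigr)+\theta\bigl((L+L')/L\bigr).$$
So $\theta(L')<\theta(L)$ unless $L'=L$, which gives (1).

Assume (3), and write $M=\bigoplus M_j$ with $M_j=HX_j$ indecomposable.
In a suitable hereditary heart of $\mc D$ the object $X_j$ is injective, so it receives nonzero maps only from modules.
A $\Theta$-orbit contains at most one module. Hence each $M_j(i)$ is concentrated in one degree, and the algebra $C$ in the proof of Proposition \ref{P:pos} is just the image of $A$.
So Lemma \ref{L:dir} applies to $M_j$ itself.

It follows that $\gamma$ has exactly one decomposition $\sum\dv L_j$ with $L_j\subseteq M_j$, and that $\Hom(L_j,M_j/L_j)=0$.
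Suppose that $f:L_i\to M_j/L_j$ is nonzero for some $i\neq j$. Replacing $L_i$ by $\Ker f$, and $L_j$ by the preimage of $\operatorname{Im}f$, gives a second decomposition. This is a contradiction.
So $\bigoplus L_j$ satisfies (4), and $\gamma$ is a vertex.
\end{proof}

Our results do not decide the following cases.

\begin{question}
Does Conjecture \ref{c:ver} hold in Euclidean type, or in rank $3$?
\end{question}
\begin{question}
Does saturation hold for the quivers with three vertices that are not mutation equivalent to an acyclic one?
For which mutation-finite quivers does it hold in every seed (compare Remark \ref{R:torus})?
\end{question}

\end{document}
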